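# CONVEXITY AND FINITENESS IN CONSISTENT VOTING

Claude

*Autonomous unpublished manuscript*

*Brandl, Brandt, & Seedig (2016) characterized maximal lotteries by population-consistency and composition-consistency, assuming that the set of chosen lotteries is convex and that the universe of alternatives is infinite. Whether either assumption is needed in their model has remained open. I settle both questions by studying the finite decompositions that induce a chosen lottery. Convexity is needed: a finite-valued rule other than maximal lotteries meets every other axiom. An infinite universe is not: nine alternatives suffice.*

KEYWORDS: *maximal lotteries, consistency, convexity* JEL CODES: *D71, C72*

## 1. INTRODUCTION

**Overview**. A society that chooses lotteries may want its choices to withstand two kinds of tampering: splitting the electorate, and padding the agenda with near copies of an alternative. Population-consistency guards against the first, and composition-consistency against the second. Brandl, Brandt, & Seedig (2016, Theorem 2), henceforth BBS, proved that only the maximal lottery rule has both properties.

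Their model builds in continuity, decisiveness, and unanimity, each of which they showed to be needed. It also requires convex sets of chosen lotteries and an infinite universe of alternatives. BBS (Footnote 18) left open whether convexity is needed. Brandl & Brandt (2026, Section 3) report that this question remains open in the original model, as does the question of whether a finite universe suffices.

I answer both. Theorem 1 constructs a finite-valued rule that differs from maximal lotteries and satisfies every axiom but convexity. Theorem 2 shows that, with convexity, the characterization holds in every universe with at least nine alternatives.

**Inducing lotteries**. The method resembles an idea of Hermida-Rivera (2025). He writes a stochastic voting rule as a finite convex combination, lets its components stand as alternatives, and asks the rule to recover the weights of this *inducing lottery*. He observes that a rule may recover one inducing lottery without recovering all of them, and he pins down the weights by symmetry at a cyclic profile.

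Composition-consistency is a similar recovery requirement, imposed on lotteries instead of rules. For Theorem 1, I let the rule choose only lotteries induced by certain trees, whose ingredients can be recovered both from the lottery and from the majority margins. Recovery from the lottery limits the reach of population-consistency, while recovery from the margins yields continuity. For Theorem 2, I start from equal weights at cyclic profiles and reach all rational weights by comparing two decompositions of the same lottery.

**Motivation**. Convexity asks society to accept any randomization between two acceptable outcomes. It may look like a convention about ties, but Theorem 1 shows that the case for maximal lotteries depends on it. The infinite universe raises a different concern. BBS rule out a nonmaximal lottery by cloning its alternatives until it becomes uniform, which can take arbitrarily many clones. Theorem 2 shows that this supply of hypothetical alternatives is dispensable.

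**Literature**. Maximal lotteries are due to Kreweras (1965) and Fishburn (1984). Population-consistency goes back to Smith (1973) and Young (1975), and composition-consistency to Laffond, Lainé, & Laslier (1996).

The closest work is Brandl & Brandt (2026), who allow real probabilities and weaken continuity. In their model, the rule that returns only the rational maximal lotteries shows that convexity is needed. In the BBS model, however, that rule is the maximal lottery rule itself. They also give counterexamples for finite universes, which rely on irrational probabilities or on their weaker continuity, and note that chosen lotteries are approximately maximal in finite universes.

The stable sets below are a symmetric version of Voorneveld's (2004) prep sets. The argument for their generic uniqueness is the familiar one for saddles (see Duggan & Le Breton, 2001). The trees are a case of Gallai's (1967) modular decomposition. The proof of Theorem 2 keeps the BBS outline of working near the uniform profile and deriving equality from inclusion. It replaces their unbounded cloning with a line-crossing construction in the style of Möbius nets.

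**Notation**. I write $[k]=\{1,\dots,k\}$, and $e_x$ for the unit vector or degenerate lottery at $x$. Lotteries are extended by zero to larger sets. All matrices are skew-symmetric, $M(x,q)=\sum_y M(x,y)q(y)$, and $u\wedge v=uv^{\mathsf T}-vu^{\mathsf T}$. Distances use the maximum norm, and limit points are taken in real space.

**Structure**. The model occupies Sections 2 to 4. The nonconvex rule is built in Section 5 and illustrated in Section 6. Section 7 contains both theorems with their proofs, and Section 8 comments on their scope.

## 2. ENVIRONMENT

Let $U$ be a *universe* of at least two alternatives. An *agenda* is a finite nonempty $A\subseteq U$. Let $\Delta(X)$ be the set of probability distributions on $X$ with rational values, and let $\mathcal L(A)$ be the set of linear orders on $A$. A *profile* is an element $R$ of $\Delta(\mathcal L(A))$. A *voting rule* $f$ assigns a nonempty set $f(R)\subseteq\Delta(A)$ to each profile on each agenda. Profiles and lotteries with real values appear only as tools.

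The *margin* $M_R(x,y)$ is the share of voters who prefer $x$ to $y$ minus the share who prefer $y$ to $x$. By McGarvey's (1953) construction, every rational matrix has a positive multiple of the form $M_R$.

A nonempty $Q\subseteq A$ is a *component* of $R$ if it is an interval in every order in the support of $R$. It is a *module* of a matrix $M$ if $M(x,z)=M(y,z)$ for all $x,y\in Q$ and $z\notin Q$. Either is *proper* if $1<|Q|<|A|$. Every component of $R$ is a module of $M_R$.

Let $R|Q$ and $M|Q$ be the restrictions to $Q$. Given a representative $b\in Q$, let $R/Q$ and $M/Q$ be the restrictions to $A/Q=(A\setminus Q)\cup\{b\}$. Given a lottery $p$, let $p/Q$ move all the mass of $Q$ to $b$. If $p(Q)>0$, let $p|Q$ be the conditional lottery on $Q$.

## 3. MAXIMAL LOTTERIES

A lottery $p$ is *maximal for* $M$ if $Mp\leqslant0$. By the minimax theorem, every real matrix has a real maximal lottery. If $M$ is rational, these form a polytope with rational vertices.

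DEFINITION 1 — MAXIMAL LOTTERY RULE. The rule $ML$ returns the lotteries that no alternative beats in expected margin:

$$ML(R)=\{p\in\Delta(A)\mid M_Rp\leqslant0\}\tag{1}$$

## 4. AXIOMS

The following are the BBS requirements.

AXIOM 1 — CONVEXITY. Each $f(R)$ is closed under rational convex combinations.

AXIOM 2 — CONTINUITY. If $R_n\to R$, $p_n\in f(R_n)$, and $p_n\to p\in\Delta(A)$, then $p\in f(R)$.

This is the closed-graph form of upper hemicontinuity. Since rational simplices are not compact, other forms can be more demanding. Call $f$ *strongly continuous* if, whenever $R_n\to R$ and $p_n\in f(R_n)$, some subsequence of $(p_n)$ converges to a member of $f(R)$. This implies both Axiom 2 and the open-set form.

AXIOM 3 — DECISIVENESS. On each agenda, the profiles with $|f(R)|=1$ are dense.

AXIOM 4 — UNANIMITY. If $A=\{x,y\}$ and all voters prefer $x$, then $f(R)=\{e_x\}$.

AXIOM 5 — POPULATION-CONSISTENCY. A lottery chosen by two electorates is chosen by their union. That is, for rational $\lambda\in[0,1]$,

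$$f(R)\cap f(R')\subseteq f(\lambda R+(1-\lambda)R')\tag{2}$$

AXIOM 6 — COMPOSITION-CONSISTENCY. For every component $Q$ of $R$ and every representative, $p\in f(R)$ holds exactly when

$$[p/Q\in f(R/Q)]\ \text{ and }\ [p(Q)=0\ \text{ or }\ p|Q\in f(R|Q)]\tag{3}$$

When equation 3 holds, I say that $p$ *factors through* $Q$. The same term applies to modules and to maps defined on matrices.

## 5. INDUCING TREES

A nonempty $B\subseteq A$ is *stable* in a real matrix $M$ if every real lottery $q$ on $B$ has a best reply in $B$:

$$\max_{x\in B}M(x,q)=\max_{x\in A}M(x,q)\tag{4}$$

Two properties are immediate.

- **(S1)** The matrices in which $B$ is stable form a closed set. Those among them with a given restriction to $B$ form a convex set.
- **(S2)** If $B$ is stable in $M$, then a subset of $B$ is stable in $M$ exactly when it is stable in $M|B$.

A *Kemeny ranking* of $M$ is an enumeration $x_1,\dots,x_k$ of its alternatives that maximizes $\sum_{i<j}M(x_i,x_j)$. An *atom* of size $k\geqslant2$ is a rational matrix $\gamma$ on $[k]$ that has no proper module, has no stable set but $[k]$, and has $1,\dots,k$ as a Kemeny ranking. Every matrix on two alternatives has a stable singleton, so in fact $k\geqslant3$. A *weighting* $\varphi$ assigns to each atom $\gamma$ of size $k$ a lottery $\varphi(\gamma)\in\Delta([k])$ with full support.

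A *tree* $T$ on $B$ is a rooted tree with leaf set $B$ in which each internal node carries an atom. If the atom has size $k$, the node has $k$ children, numbered $1,\dots,k$. A single leaf is also a tree. Moving from a node with atom $\gamma$ to its $i$-th child is the *step* $(\gamma,i)$.

Set $M_T(x,y)=\gamma(i,j)$ if the paths to $x$ and $y$ part with the steps $(\gamma,i)$ and $(\gamma,j)$. The tree *induces* the lottery

$$p_T(x)=\prod_{\text{steps }(\gamma,i)\text{ on the path to }x}\varphi(\gamma)(i)\tag{5}$$

It *fits* $M$ if $B$ is stable in $M$ and $M_T=M|B$.

DEFINITION 2 — BASE RULE. For each real matrix $M$, let $g(M)=\{p_T\mid T\text{ fits }M\}$.

DEFINITION 3 — TREE RULE. Define $f^*$ on real profiles by induction on $|A|$. Let $p\in f^*(R)$ if $R$ is a convex combination of real profiles $S$, each of one of two types:

- **(a)** $p\in g(M_S)$;
- **(b)** under $f^*$, $p$ factors through a proper component of $S$.

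Both definitions are invariant under renaming alternatives, so the choice of representatives is immaterial. Values may be empty at irrational arguments.

## 6. EXAMPLES

EXAMPLE 1 — A TIE. On two alternatives, every tree is a single leaf and no component is proper. Hence $f^*(R)=g(M_R)$ consists of the degenerate lotteries on the weak majority winners. At a tie between $x$ and $y$, it equals $\{e_x,e_y\}$, whereas $ML$ returns every lottery.

TABLE 1. A CYCLIC PROFILE

| 1/3 | 1/3 | 1/3 |
|---|---|---|
| 1 | 2 | 3 |
| 2 | 3 | 1 |
| 3 | 1 | 2 |

EXAMPLE 2 — A CYCLE. The margin matrix of Table 1 is an atom $\gamma$ with three Kemeny rankings. The base rule returns the three rotations of $\varphi(\gamma)$. A convex rule would also have to return their average, which is the uniform lottery.

EXAMPLE 3 — TWO INDUCING TREES. Let $A=[3]\times[3]$, and put the atom of Example 2 at every internal node. Let $T$ branch on the first coordinate and then on the second, and let $T'$ do the reverse. Both induce $p(i,j)=\varphi(\gamma)(i)\varphi(\gamma)(j)$, yet the margin of $(1,2)$ over $(2,1)$ is $1/3$ in $M_T$ and $-1/3$ in $M_{T'}$. Thus no weighting makes the inducing tree unique. This is why Definition 3 takes convex combinations of profiles.

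## 7. RESULTS

THEOREM 1. *In every universe, finite or infinite, some finite-valued and strongly continuous voting rule other than $ML$ satisfies Axioms 2 to 6.*

PROOF OF THEOREM 1. Consider two properties of a weighting.

- **(W1)** Distinct finite multisets of steps have distinct products of weights.
- **(W2)** If atoms $\gamma_n$ of one size converge to a rational matrix $N$, then every limit point of $(\varphi(\gamma_n))$ lies in $g(N)$.

The argument splits into two statements:

1. Some weighting satisfies (W1) and (W2).
2. For any such weighting, $f^*$ has the required properties on rational profiles.

STATEMENT 1. *Some weighting satisfies (W1) and (W2).*

Claims 1.1 to 1.3 concern an arbitrary weighting, and Claim 1.4 carries out the construction.

CLAIM 1.1. *If $Q$ is a module of $M$, then $p\in g(M)$ exactly when $p$ factors through $Q$ under $g$.*

Let $B=\operatorname{supp}(p)$ and $D=B\cap Q$. If $D$ is empty, the same trees are at issue on both sides. Moreover, $B$ is stable in $M$ exactly when it is stable in $M/Q$, because all members of $Q$ have the same margins over $B$. So let $D$ be nonempty, with representative $b\in D$.

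First, any module $D$ of a matrix $M_T$ is the set of leaves below some node. To see this for $|D|\geqslant2$, take the lowest node above all of $D$, with atom $\gamma$ of size $k$. Its children that meet $D$ form a module of $\gamma$ with at least two elements, so all its children meet $D$. If a leaf below child $i$ lay outside $D$, then $[k]\setminus\{i\}$ would be a proper module of $\gamma$.

By cutting and grafting, therefore, $p$ is induced by a tree $T$ with $M_T=M|B$ exactly when $p/Q$ and $p|Q$ are induced by trees with matrices $M|(B/D)$ and $M|D$. Fix such trees. It remains to compare stability. For a real lottery $q$ on $B$,

$$M(z,q)=\begin{cases}M(z,q/Q)&\text{if }z\notin Q\\ M(b,q/Q)+q(D)M(z,q|Q)&\text{if }z\in Q\end{cases}\tag{6}$$

where the last term is zero if $q(D)=0$.

Suppose $B/D$ is stable in $M/Q$ and $D$ is stable in $M|Q$. By equation 6, the best payoff within $Q$ is attained in $D$. It is at least $M(b,q/Q)$, since the last term averages to zero under $q|Q$. Hence the best payoff within $B$ is at least $\max_{x\in B/D}M(x,q/Q)$, which bounds every payoff outside $Q$. So $B$ is stable.

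Conversely, suppose $B$ is stable. Lift any lottery on $B/D$ to $B$ by spreading the mass of $b$ according to a maximal lottery of $M|D$. By equation 6, the best payoff within $B$ then equals that within $B/D$. So $B/D$ is stable in $M/Q$.

If $D=B$, then $D$ is stable in $M|Q$. Otherwise, I construct a lottery $r$ on $B\setminus D$ with

$$M(b,r)>M(x,r)\quad\text{for all }x\in B\setminus D\tag{7}$$

Let $D_1\supseteq D$ be the set of leaves below child $i$ of the root. The other children are not a stable set of the root's atom, so $i$ is the unique best reply to some lottery on them. Spread each child's mass according to a maximal lottery on its leaves. Against the resulting lottery $r_1$, the members of $D_1$ tie and do strictly better than the rest of $B$. If $D=D_1$, take $r=r_1$. If not, induction on depth gives a lottery $r_2$ on $D_1\setminus D$ satisfying equation 7 within $D_1$. Take $r=(1-\varepsilon)r_1+\varepsilon r_2$ for small $\varepsilon>0$.

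Now let $q$ be a real lottery on $D$. For small $\varepsilon>0$, equation 7 and the stability of $B$ give a best reply in $D$ to $(1-\varepsilon)r+\varepsilon q$. All members of $Q$ tie against $r$, so this alternative is a best reply to $q$ within $Q$. Hence $D$ is stable in $M|Q$.

CLAIM 1.2. *If $M$ is rational, then $g(M)\neq\emptyset$.*

Use induction on $|A|$, the case $|A|=1$ being trivial. If some $B\neq A$ is stable, then $g(M|B)\subseteq g(M)$ by (S2). If $M$ has a proper module, apply Claim 1.1. Otherwise, a Kemeny ranking turns $M$ into an atom, and the corresponding tree fits $M$.

Call a sequence of trees *tame* if every limit point of the atoms occurring along it is rational.

CLAIM 1.3. *Let $T_n$ fit $M_n$, with $M_n\to M$ and $p_{T_n}\to p$. If $(T_n)$ is tame and (W2) holds for the sizes of its atoms, then $p\in g(M)$.*

Pass to a subsequence along which the numbered tree and its leaf set $B$ are fixed, and the atom and weights at each internal node $v$ converge, to $N_v$ and $p_v$. Each $N_v$ is rational, so $p_v\in g(N_v)$ by (W2). The leaves below each node remain a module of $M|B$. Repeated use of Claim 1.1 therefore gives $p\in g(M|B)$. By (S1), $B$ is stable in $M$, so $p\in g(M)$ by (S2).

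CLAIM 1.4. *(W1) and (W2) can be met together.*

I first build disjoint dense sets $G_{k,j}\subseteq\Delta([k])$, for $k\geqslant3$ and $j\geqslant1$, whose entries, taken all together, are positive and multiplicatively independent. Enumerate the triples $(k,j,O)$, where $O$ ranges over a countable base of nonempty open sets of the simplex. At each stage, take distinct primes $\ell_1,\dots,\ell_k>k$ that divide no earlier numerator or denominator. By the Chinese remainder theorem, there are large positive integers $a_i$ with

$$a_i\equiv0\pmod{\ell_i},\qquad a_i\equiv1\pmod{\ell_h}\ \text{ for }h\neq i,\qquad a/\textstyle\sum_h a_h\in O\tag{8}$$

Add this lottery to $G_{k,j}$. The prime $\ell_i$ divides $a_i$, but no other $a_h$ and not their sum. So no nontrivial multiplicative relation can hold, as one sees from the latest lottery involved. Any injective weighting with values in these sets satisfies (W1).

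Now define $\varphi$ by induction on the size $k$. Let $Z$ be the set of rational matrices on $[k]$ with a proper module or a stable set other than $[k]$. It is nonempty, closed among rational matrices, and free of atoms. Trees that fit its members use only smaller atoms, so $g$ is already determined on $Z$.

Enumerate the atoms of size $k$ as $\alpha_1,\alpha_2,\dots$, and let $d_j>0$ be the distance from $\alpha_j$ to $Z$. Around $\alpha_j$, take a ball of irrational radius less than $d_j/2$. Such balls are open and closed among rational matrices. Let $V_j$ consist of the atoms in the $j$-th ball and in no earlier one. These sets partition the atoms of size $k$ into relatively open sets. Choose $N_j\in Z$ within $2d_j$ of $\alpha_j$, and choose $q_j\in g(N_j)$ by Claim 1.2.

Sierpiński (1920) proved that every nonempty countable metric space without isolated points is homeomorphic to $\mathbb Q$. Apply this to $V_j\times\mathbb Q$ and to the points of $G_{k,j}$ at distance less than $1/j$ from $q_j$. It yields a continuous injection from each nonempty $V_j$ into the latter set. Let $\varphi$ equal this injection on $V_j$. Then $\varphi$ is injective and continuous on the atoms of size $k$.

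To check (W2), let $\gamma_n\to N$ with $N$ rational. Then $1,\dots,k$ is a Kemeny ranking of $N$, so $N$ is an atom or lies in $Z$. In the first case, $\varphi(\gamma_n)\to\varphi(N)\in g(N)$. In the second, let $\gamma_n\in V_{j_n}$. Then $d_{j_n}\leqslant2\|\gamma_n-N\|\to0$, so $j_n\to\infty$ and $N_{j_n}\to N$. The atoms of trees that fit $N_{j_n}$ are smaller submatrices of it, so these trees form a tame sequence. By Claim 1.3, every limit point of $(q_{j_n})$ lies in $g(N)$. The sequence $(\varphi(\gamma_n))$ has the same limit points.

STATEMENT 2. *Under (W1) and (W2), $f^*$ has the required properties.*

By (W1), $p_T(x)$ determines the multiset of steps on the path to $x$. Thus all trees inducing $p$ have the same atoms, which I call the *atoms of* $p$. Tameness can therefore be ascribed to sequences of lotteries. Claims 2.1 to 2.5 establish the statement.

CLAIM 2.1. *If $p\in f^*(R)$, then $M_R$ is a convex combination of matrices $M$ with $p\in g(M)$.*

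Use induction on $|A|$. It suffices to treat a profile of type (b), with component $Q$. Decompose $M_R/Q$ and, if $p(Q)>0$, also $M_R|Q$. A matrix $M$ with module $Q$ is a linear function of the pair $(M/Q,M|Q)$, so the product of the two decompositions is a decomposition of $M_R$. Claim 1.1 applies to each of its terms.

CLAIM 2.2. *For each agenda, there is a finite set of rational linear functionals such that, whenever $p\in f^*(R)$, every entry of every atom of $p$ is the value of one of them at $M_R$.*

Fix an atom $\gamma$ of $p$ and $i\neq j$. Call $(\gamma,i)$ a *default* step, as well as $(\gamma',1)$ for each $\gamma'\neq\gamma$. The *cost* of a node is the number of nondefault steps leading to it.

Let $d$ be the least cost of a leaf whose path uses $\gamma$, and let $X$ be the set of such leaves with cost $d$. For $x\in X$, let $w(x)$ count the uses of $\gamma$ on its path. Let $Y$ be the set of leaves with cost $d+1$ whose path contains $(\gamma,j)$. These objects depend only on $p$.

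Take any tree $T$ inducing $p$. Every node with atom $\gamma$ has cost at least $d$, since one can continue from it by default steps. For each such node $v$ with cost exactly $d$, let $x_v$ be the leaf reached from $v$ by default steps. Let $y_v$ be the leaf reached by $(\gamma,j)$ and then default steps.

The map $v\mapsto y_v$ is a bijection onto $Y$. A leaf $x\in X$ equals $x_v$ exactly when it lies below $v$, which happens for $w(x)$ such nodes. If $x=x_v$, then $M_T(x,y_v)=\gamma(i,j)$. Otherwise, $M_T(x,y_v)=M_T(x,x_v)$. Hence

$$\sum_{x\in X}\sum_{y\in Y}w(x)M_T(x,y)=\gamma(i,j)\sum_{x\in X}w(x)^2+\sum_{x,x'\in X}w(x)w(x')M_T(x,x')\tag{9}$$

The last sum vanishes by skew-symmetry. By Claim 2.1,

$$\gamma(i,j)=\frac{\sum_{x\in X}\sum_{y\in Y}w(x)M_R(x,y)}{\sum_{x\in X}w(x)^2}\tag{10}$$

Since $w\leqslant|A|$, there are finitely many triples $(X,Y,w)$. The zero functional covers diagonal entries.

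CLAIM 2.3. *$f^*$ is a voting rule other than $ML$, and it satisfies Axioms 4 to 6.*

Its values at rational profiles are nonempty by Claim 1.2, and they consist of rational lotteries by Claim 2.1. Example 1 gives unanimity and $f^*\neq ML$. Population-consistency is built into Definition 3, and so is the fact that a lottery that factors through a component is chosen.

For the converse, use induction on $|A|$ over real profiles. Let $p\in f^*(R)$, and let $Q$ be a proper component of $R$. Then $Q$ is a component of every profile with positive weight in a decomposition of $R$, and factoring through $Q$ survives mixing. So assume $R$ has type (a) or (b). Claim 1.1 handles type (a). For type (b), let $p$ factor through the proper component $Q'$. Below, assertions about conditional lotteries on null sets are to be ignored.

- If $Q\subseteq Q'$, apply the induction hypothesis to $R|Q'$. It shows that $p|Q$ is chosen at $R|Q$ and that $p/Q$ factors through $Q'/Q$.
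- If $Q'\subseteq Q$, apply it to $R/Q'$. It shows that $p/Q$ is chosen at $R/Q$ and that $p|Q$ factors through $Q'$.
- If $Q$ and $Q'$ are disjoint, apply it to $R/Q'$. It shows that $p|Q$ is chosen at $R|Q$ and that $p/Q$ factors through $Q'$.

In each case, $p$ factors through $Q$. In the remaining case, $Q\cup Q'$ is a component. If it is proper, apply the second case and then the first.

Otherwise, $X=Q'\setminus Q$, $Y=Q'\cap Q$, and $Z=Q\setminus Q'$ are components that partition $A$. Contract all three, obtaining $\bar R$ and $\bar p$. By the induction hypothesis for $R/Q'$ and $R|Q'$, the conditional lotteries on $X$, $Y$, and $Z$ are chosen, and $\bar p$ factors through $\{X,Y\}$. Since $f^*$ and $g$ agree on two alternatives, Claim 1.1 gives $\bar p\in g(M_{\bar R})$. Hence $\bar p$ also factors through $\{Y,Z\}$. Substituting the three conditional lotteries back shows that $p$ factors through $Q$.

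CLAIM 2.4. *$f^*$ is finite-valued and strongly continuous.*

By Claim 2.2, only finitely many atoms, and thus finitely many lotteries, can occur at a given profile. By the same claim, if $R_n\to R$ with $R$ rational and $p_n\in f^*(R_n)$, then $(p_n)$ is tame.

It therefore suffices to prove the following for real profiles: if $R_n\to R$, $p_n\in f^*(R_n)$, $p_n\to p$, and $(p_n)$ is tame, then $p\in f^*(R)$. Use induction on $|A|$.

By Carathéodory's theorem, $R_n$ is a convex combination of $|A|!$ profiles of type (a) or (b) for $p_n$. Pass to a subsequence along which these profiles and their weights converge, with fixed types and components. A limit of type (a) profiles has type (a) for $p$, by Claim 1.3. For type (b), the atoms of $p_n/Q$ and $p_n|Q$ are atoms of $p_n$, as grafting shows. These sequences are thus tame, and the limit has type (b) by the induction hypothesis. Hence $p\in f^*(R)$.

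CLAIM 2.5. *$f^*$ is decisive.*

Call $M$ *generic* if:

1. distinct unordered pairs have distinct absolute margins;
2. every restriction of $M$ has a unique Kemeny ranking;
3. for no $B$ is $M$ on the boundary of the closed set of matrices in which $B$ is stable.

Generic matrices form an open dense set. The margin map sends the affine hull of the profiles onto all matrices, so rational profiles with generic margins are dense. Fix such an $R$, and let $M=M_R$.

If $B$ is stable, condition 3 keeps it stable when the margins of outsiders over $B$ rise slightly. So *all* best replies to lotteries on $B$ lie in $B$, and nonempty intersections of stable sets are stable. Two stable sets cannot be disjoint, for maximal lotteries $q$ and $q'$ of their restrictions would satisfy both $q^{\mathsf T}Mq'<0$ and $q'^{\mathsf T}Mq<0$. Hence there is a unique minimal stable set.

Let $p\in f^*(R)$. Suppose a tree inducing $p$ has a root with atom $\gamma$ whose $i$-th child is internal, with atom $\gamma'$. Fix $j\neq i$, and choose one default step for each atom, with $(\gamma,i)$ as the default for $\gamma$. Let $x$ be the leaf with only default steps, and let $y$ be any leaf whose single nondefault step is $(\gamma,j)$. Every tree inducing $p$ gives $x$ the margin $\gamma(i,j)$ over $y$. By Claim 2.1, so does $M$.

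If $\gamma'=\gamma$, there are at least two such leaves $y$. If $\gamma'\neq\gamma$, changing the default for $\gamma'$ changes $x$, while $y$ can be taken below the root's $j$-th child. Either way, condition 1 fails.

Thus $p$ is induced by a tree with at most one internal node, and by (W1) this tree is unique. By Claim 2.1 and (S1), it fits $M$. By (S2), its leaves form the minimal stable set, and condition 2 fixes their numbering. Hence $|f^*(R)|=1$. □

REMARK 1. The rule $f^*$ is also Condorcet-consistent. A weak Condorcet winner $x$ forms a stable set, so $e_x$ is chosen. Now let $p\in f^*(R)$, and replace each $\varphi(\gamma)$ in equation 5 by a fixed maximal lottery of $\gamma$. By (W1), the resulting lottery $\pi$ is the same for all trees inducing $p$. By equation 6, stability, and Claim 2.1, it is maximal for $M_R$. If $x$ is a strict Condorcet winner, then $\pi=e_x$. No atom has a degenerate maximal lottery, so the tree is a single leaf and $p=e_x$. Convexity is therefore also needed in the characterization by population-, cloning-, and Condorcet-consistency in BBS (Remark 5).

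THEOREM 2. *If $|U|\geqslant9$, then $ML$ is the only voting rule that satisfies Axioms 1 to 6.*

PROOF OF THEOREM 2. BBS proved that $ML$ satisfies these axioms, and shrinking the universe preserves them. Only the converse remains.

STATEMENT 3. *If $|U|\geqslant9$ and $f$ satisfies Axioms 1 to 6, then $f=ML$.*

Claims 3.1 to 3.7 establish this statement. Scalars, vectors, and matrices are now rational unless stated otherwise.

CLAIM 3.1. *$f$ is invariant under renaming on agendas with at most three alternatives, and it equals $ML$ on agendas with two.*

Insert an unused alternative $z$ next to $x$ in every order. Applying Axiom 6 to $\{x,z\}$ with each representative shows that $x$ may be renamed $z$. Successive renamings give any bijection.

Let $F(t)$ be the set of probabilities that $x$ receives when a share $t$ prefers $x$ to $y$. Consider the profile with share $t$ on $x\succ y\succ z$ and share $1-t$ on its reverse. Factoring through $\{x,y\}$ and through $\{y,z\}$ shows that $F(t)$ and $1-F(t)$ are closed under products. If $F(t)$ meets $(0,1)$, continuity thus puts $0$ and $1$ in it. By convexity, $F(t)$ is $\{0\}$, $\{1\}$, or $[0,1]\cap\mathbb Q$.

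If $1\in F(t)$ for some $t<1/2$, then $0\in F(1-t)$. Axioms 4 and 5 put both $0$ and $1$ in $F(s)$ for all $s\in[t,1-t]$, against decisiveness. Symmetry now gives the claim.

From here on, fix an agenda $A$, and let $R^0$ be the uniform profile on it.

CLAIM 3.2. *Every lottery is chosen at every profile with zero margins that is close enough to $R^0$.*

Write $\bar L$ for the reverse of an order $L$. By Claim 3.1 and repeated use of Axiom 6, every lottery is chosen at $(L+\bar L)/2$.

Next, let $L$ and $K$ both rank $x$ directly above $y$, and let $L'$ and $K'$ result from swapping these two. At $(L'+\bar L+K+\overline{K'})/4$, the set $\{x,y\}$ is a tied component. Its contraction is a mixture of profiles of the first kind. So every lottery is chosen here too.

These profiles form a finite set that is invariant under permutations of $A$. Its barycenter $R^0$ thus lies in the relative interior of its convex hull.

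Let a linear functional $\ell$ vanish on this set. Then $\ell(L)-\ell(L')=\ell(K)-\ell(K')$, so this difference is a number $c_{xy}=-c_{yx}$. Hence $\ell(L)-\frac12\sum_{x\text{ above }y\text{ in }L}c_{xy}$ is constant in $L$, and reversal shows that the constant is zero. So $\ell$ vanishes on all profiles with zero margins. They therefore lie in the affine hull of the set, and Axiom 5 gives the claim.

For a nonzero vector $r\geqslant0$, write $r\lhd M$ if the lottery proportional to $r$ is chosen at some profile whose margin matrix is a positive multiple of $M$.

CLAIM 3.3. *The relation $\lhd$ has the following properties.*

1. *If $r\lhd M$ and $r\lhd M'$, then $r\lhd M+M'$.*
2. *If $r\lhd M$ and $r'\lhd M$, then $r+r'\lhd M$.*
3. *If $r\lhd M$ and $r'\lhd M$ throughout a nonempty open set of matrices, then $r$ and $r'$ are proportional.*
4. *Let $R$ be a profile on $B\subseteq A$, and let $M$ extend $M_R$ by zeros. If the restriction of $r$ to $B$ is zero or proportional to a member of $f(R)$, then $r\lhd M$.*
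5. *If $Me_x\leqslant0$, then $e_x\lhd M$.*

Part 1 follows from Axiom 5. Now let $p\in f(R)$ and $M_S=tM_R$ with $t>0$. For small $\varepsilon>0$,

$$(1-\varepsilon)R^0+\varepsilon S=\varepsilon tR+(1-\varepsilon t)R_\varepsilon\tag{11}$$

where $R_\varepsilon$ is a profile with zero margins that tends to $R^0$. By Claim 3.2 and Axiom 5, $p$ is chosen at the left-hand side. Together with convexity, this gives part 2.

For part 3, apply the same observation to $|A|!$ affinely independent profiles $S$ whose margins lie in the cone over the open set. Both lotteries are then chosen on a full-dimensional simplex of profiles, so they coincide by decisiveness.

For part 4, substitute $R$ into the uniform profile on $A/B$ and use Axiom 6. By part 4, $e_x\lhd e_y\wedge e_z$ whenever $z\neq x$. Summing such matrices gives part 5.

Call $r$ *good* if $r\lhd M$ for every $M$ with $Mr=0$. These matrices are spanned by the $u\wedge v$ with $u,v\perp r$. By part 5, each $e_x$ is good.

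CLAIM 3.4. *If $r\lhd M$, and both $r$ and $r'=r+se_x$ are good for some $s>0$, then $(Mr)_x\leqslant0$.*

Suppose $v=Mr$ has $v_x>0$. Then $r$ and $e_x$ are linearly independent, and $r\cdot v=0$. By extending $r$ and $e_x$ to a basis, one finds a matrix $N$ with $Nr=\lambda v$ and $Ne_x=w$ whenever

$$w_x=0\quad\text{and}\quad r\cdot w=-\lambda v_x\tag{12}$$

Let $\mathcal V=\{N\mid Nr\in\mathbb Qv\}$ and $\mathcal K=\{K\mid Kr'=0\}$. Let $\mathcal S$ consist of those $N\in\mathcal V$ with $\lambda>0$ in which $x$ has a positive margin over every other alternative. It is open in $\mathcal V$. It is nonempty by equation 12, taking $w$ constant and negative off $x$.

For $N\in\mathcal S$, goodness of $r$ gives $r\lhd N$, and Claim 3.3 gives $e_x\lhd N$. Thus $r'\lhd N$, and goodness of $r'$ extends this to all of $\mathcal S+\mathcal K$.

Given $z\perp r'$, the choices $\lambda=z_x/v_x$ and $w=(z-\lambda v)/s$ satisfy equation 12 and yield $Nr'=z$. So $\mathcal V+\mathcal K$ contains every matrix, and $\mathcal S+\mathcal K$ is open. Near any point of $\mathcal S$, therefore, both $r'\lhd N$ and $e_x\lhd N$. This contradicts part 3 of Claim 3.3.

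CLAIM 3.5. *A vector $r\in[0,1]^A$ is good if, for some $k\geqslant0$, at most $k$ of its entries lie in $(0,1)$ and at least $k+3$ equal $1$.*

Use induction on $k$. For $k=0$, take distinct $a,b,c$ with entry $1$. At the cyclic profile of Table 1 on these alternatives, Claim 3.1 and convexity show that the uniform lottery is chosen. By part 4 of Claim 3.3, applied to both orientations,

$$r\lhd\pm(e_b-e_a)\wedge(e_c-e_a)\tag{13}$$

If $r_z=0$, insert $z$ as a tied clone of $c$. The same lottery is still chosen, and subtracting the cycle gives $r\lhd\pm e_z\wedge(e_b-e_a)$. If $r_z=r_{z'}=0$, part 4 gives $r\lhd\pm e_z\wedge e_{z'}$. These matrices span those that annihilate $r$, so $r$ is good.

For the induction step, let $r_y=\eta\in(0,1)$ and $r_x=1$. Write $[\alpha,\beta]$ for $r$ with its entries at $x$ and $y$ replaced by $\alpha$ and $\beta$. Let $V$ be the span of $[0,0]$, $e_x$, and $e_y$. Call a nonzero nonnegative $a\in V$ *half-good* if $a\lhd u\wedge v$ for all $u\perp a$ and $v\perp V$. The vectors $e_x$, $e_y$, $[0,0]$, $[1,0]$, $[0,1]$, and $[1,1]$ are good, hence half-good.

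Suppose $c$ is a positive combination of half-good vectors $a,a'$, and also of half-good vectors $b,b'$, where the two pairs span distinct planes. Then

$$c^\perp=\{a,a'\}^\perp+\{b,b'\}^\perp\tag{14}$$

so $c$ is half-good by parts 1 and 2 of Claim 3.3. This yields two moves from a half-good $[\alpha,\beta]$ with $\alpha,\beta>0$.

- If $\alpha+\beta>1$, then $[\alpha/(\alpha+\beta),\beta/(\alpha+\beta)]$ is half-good. It lies between $[0,0]$ and $[\alpha,\beta]$, and between $[1,0]$ and $[0,1]$.
- If $\alpha+\beta=1$, then $[1,\beta]=[\alpha,\beta]+\beta e_x=[1,0]+\beta e_y$ is half-good. Symmetrically, so is $[\alpha,1]$.

On the line $\alpha+\beta=1$, these moves reach the ratio $1:1$, and they lead from $\alpha:\beta$ to $(\alpha+\beta):\beta$ and to $\alpha:(\alpha+\beta)$. By Euclid's algorithm, they reach every positive rational ratio. Hence $[1-\eta,\eta]$ is half-good, and so is $r=[1,\eta]$.

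Take $z\neq x$ with $r_z=1$. The space $r^\perp$ is spanned by $V^\perp$, $e_x-e_z$, and $e_y-\eta e_z$. It thus remains to show that $r\lhd\pm(e_y-\eta e_z)\wedge(e_x-e_z)$. Repeat the argument with a third alternative of entry $1$ in the role of $x$. The vector $e_x-e_z$ is orthogonal to the new space $V$, which gives the missing relation.

CLAIM 3.6. *If $f(R)\subseteq ML(R)$ for all profiles on $A$, then $f=ML$ on $A$.*

Let $p$ be a vertex of the polytope of real maximal lotteries at $R$. Choose a rational $w$ with $w\cdot p=0$ and $w\cdot q<0$ at every other point $q$ of that polytope. Let $S$ have margins that are a positive multiple of $w\wedge p$, so that $M_Sp$ is a positive multiple of $w$.

Let $R_n=(1-1/n)R+S/n$ and $q_n\in f(R_n)$. Since $q_n^{\mathsf T}M_{R_n}p\geqslant0\geqslant q_n^{\mathsf T}M_Rp$, it follows that $w\cdot q_n\geqslant0$. Every real limit point of $(q_n)$ is maximal at $R$, and so equals $p$. Continuity gives $p\in f(R)$, and convexity gives the rest of $ML(R)$.

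CLAIM 3.7. $f=ML$.

Let $p\in f(R)$ for a profile on three alternatives. Extend them to an agenda of nine, and extend $M_R$ by zeros to $M$. Let $r$ equal $p/2$ on the original three and $1$ on the other six. By Claim 3.3, $r\lhd M$. By Claim 3.5, $r$ and $r+e_x/2$ are good for each original $x$. Claim 3.4 gives $M_Rp\leqslant0$, so $f=ML$ on three alternatives by Claim 3.6.

Now take any larger agenda and any nonzero $r\geqslant0$. Fix $z$ with $r_z>0$. The matrices that annihilate $r$ are determined by their entries off row and column $z$. They are therefore spanned by

$$K_{xy}=r_z\,e_x\wedge e_y+r_x\,e_y\wedge e_z+r_y\,e_z\wedge e_x\tag{15}$$

for distinct $x,y\neq z$. Each $K_{xy}$ involves three alternatives and annihilates $r$. By the three-alternative case and part 4 of Claim 3.3, $r\lhd\pm K_{xy}$. So every $r$ is good. Claim 3.4 gives $f\subseteq ML$, and Claim 3.6 gives equality. □

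REMARK 2. Theorem 2 fails if $|U|=3$. Square the entries of each real maximal lottery, renormalize, and keep the rational outcomes. This map is a homeomorphism of the simplex that preserves faces and sends rational points to rational points, which gives Axioms 2 to 5. On three alternatives, the maximal lotteries form a point, a segment of an edge, or the whole simplex. At profiles with a proper component, they form a face. Hence Axioms 1 and 6 also hold. The rule differs from $ML$ at cycles with unequal margins.

## 8. CONCLUSION

The scope of the two theorems depends on four features of the model.

**Convexity**. In the proof of Theorem 2, convexity fills the segment at a two-way tie and selects the uniform lottery at a symmetric cycle. Both steps make many profiles share a lottery, which gives population-consistency its force. The tree rule avoids both while respecting Condorcet winners.

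**Continuity**. The counterexample is finite-valued and strongly continuous, so it does not exploit a weak reading of upper hemicontinuity. It remains a counterexample if real probabilities are allowed. The characterization, in turn, needs only a closed graph.

**Rational numbers**. As in BBS, voter shares are rational, which covers all finite electorates. Claim 1.4 uses the countability of the atoms, so Theorem 1 makes no assertion about rules that must also choose at irrational shares. Theorem 2 uses rational probabilities in Euclid's algorithm, in keeping with the irrational counterexamples of Brandl & Brandt (2026).

**Size of the universe**. Nine alternatives suffice and three do not. I have not determined whether the characterization holds in universes with four to eight alternatives.
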